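# Concurrency, Causality and Conflict via the Unlabelled Graph in Reversible Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert, Cecilia, Phillips and Ulidowski proved that a labelled transition system admitting pre-reversibility determines its events and their relations of core independence, causality and conflict. We strengthen this theorem. First, we characterise the systems that admit pre-reversibility and show that their labels are not needed: events are in bijection with the processes that have exactly one predecessor, and the true-concurrency relations can be read off the unlabelled directed graph. We then characterise conflict without assuming event determinism, under a hypothesis that is both necessary and sufficient. Last, we determine when these unique relations can be computed. For polynomially presented systems, causality is always decidable in polynomial time. Conflict is polynomial, coNP-complete or undecidable according to which of three axioms are assumed, and we settle all eight combinations. For CCSK, all the relations are decidable in polynomial time.

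**Keywords:** Labelled Transition Systems, Reversibility, Independence, Conflict, Complexity

## 1 Introduction

### Background: What the True-Concurrency Relations Depend On

The axiomatic approach of Lanese, Phillips and Ulidowski [7] describes a reversible system by a graph of processes, a labelling of its edges, and an independence relation on transitions. The system is *pre-reversible* if it satisfies four basic axioms. Events, concurrency, causality and conflict are defined using all three ingredients.

Aubert, Cecilia, Phillips and Ulidowski [1, Theorem 2.25], extending [2], showed that the third ingredient is redundant. If some independence relation makes a labelled transition system (LTS) pre-reversible, then all such relations give the same events and the same relations between them. Their theorem keeps the labels fixed, and does not say when a suitable relation exists. They also characterise conflict under two further axioms, **CIRE** and **ED** [1, Theorem 3.29]. They close by asking whether such characterisations reduce the complexity of deciding the relations.

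Our approach draws on several earlier ideas. Events appear as classes of transitions related by diamonds in [6, 9], and as prime elements of a domain in the work of Nielsen, Plotkin and Winskel [8]. Barthélemy and Constantin [3] recover a prime event structure from an unlabelled pointed median graph. Pre-reversible systems are more general: their graphs need not be median, and two processes may have performed exactly the same events.

The closest combinatorial work is by Felsner and Knauer [4], who characterise locally distributive lattices by edge colourings. Conditions **BLD** and **BSP** below are those of their L-colourings. Our Lemmas 2.6 and 2.8 adapt their arguments, with the order reversed, to well-founded graphs that may be infinite.

### Building Intuitions with a Delayed Resolution

Fix $k\in\mathbb N\cup\{\infty\}$ with $k>0$. Take as processes the pairs $(i,S)$ with $i\in\mathbb N$ and $S\subseteq\{a,b\}$, allowing $S=\{a,b\}$ only if $i\ge k$. A transition increments $i$ or adds a letter to $S$. This is a delayed form of *resolvable conflict* [5].

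The processes with a single predecessor are $(0,\{a\})$, $(0,\{b\})$ and $(i,\emptyset)$ for $i\geq1$. They correspond to the events: $a$, $b$ and the successive increments. No labels are needed to find them, and the causes of an event are found by walking backwards from its process.

Conflict behaves differently. The events $a$ and $b$ exclude each other at first, but they are in conflict only if $k=\infty$. No finite exploration can establish this, so uniqueness alone does not provide an algorithm.

### Contributions Overview: Existence, Uniqueness and Cost

We give a necessary and sufficient condition for admitting pre-reversibility, which also describes all suitable labellings and independence relations (Theorem 2.7). We then strengthen [1, Theorem 2.25] by showing that the unlabelled directed graph determines events and their relations, and we describe them explicitly (Theorem 2.9). Edge directions cannot be discarded as well (Example 2.11).

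Next we split **CIRE** into a forward half, **FCIRE**, and the known backward-forward half, **BFCIRE**. We give a characterisation of conflict that holds exactly when **FCIRE** does (Theorem 3.4). We also prove the converse of [1, Theorem 3.29] (Corollary 3.8). Finally, we answer the complexity question for polynomially presented systems (Theorem 4.2), as summarised in Figure 1.

| Axioms assumed, among FCIRE, BFCIRE, ED | Equality of events, causality | Conflict | Core independence | Concurrency |
|---|---|---|---|---|
| any set containing FCIRE | P | P | P | P |
| BFCIRE and ED | P | P | P | undecidable |
| BFCIRE only | P | coNP-complete | NP-complete | undecidable |
| ED only, or none | P | $\Pi^0_1$-complete | $\Sigma^0_1$-complete | undecidable |

*Figure 1. Worst-case complexity of the relations on forward events in polynomially presented pre-reversible systems.*

### Paper Organisation

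Section 2 recalls the axioms and proves existence and uniqueness. Section 3 treats conflict, and Section 4 treats complexity. Apart from the application to CCSK, the only results on reversibility that we import are the two in Proposition 2.4.

## 2 The Axiomatic Approach and Label-Free Uniqueness

Section 2.1 fixes the definitions, following [1, 7]. Section 2.2 characterises the systems admitting pre-reversibility, and Section 2.3 recovers their events and relations from the graph.

### 2.1 The Axiomatic Approach

**Definition 2.1 (Pre-reversible LTSI).** A *combined LTS* has forward transitions $t:P\xrightarrow{a}Q$, which are triples, together with their backward inverses $\underline t:Q\xrightarrow{\underline a}P$. We let $\alpha,\beta$ range over labels of both directions. An *LTSI* also has an irreflexive symmetric *independence* relation $\iota$ on transitions.

Transitions are *coinitial* if they share their source, and *cofinal* if they share their target. A *square* consists of transitions
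$$t:P\xrightarrow{\alpha}Q,\qquad u:P\xrightarrow{\beta}R,\qquad u':Q\xrightarrow{\beta}S,\qquad t':R\xrightarrow{\alpha}S.$$
An LTSI is *pre-reversible* if it satisfies:

- **SP:** any coinitial $t,u$ with $t\mathrel\iota u$ extend to a square;
- **BTI:** distinct coinitial backward transitions are independent;
- **WF:** there is no infinite backward path;
- **PCI:** in any square, $t\mathrel\iota u$ implies $u'\mathrel\iota\underline t$.

A combined LTS *admits pre-reversibility* if some $\iota$ makes it pre-reversible.

**Definition 2.2 (Events and their relations).** Consider the squares with $t\mathrel\iota u$, $\underline u\mathrel\iota t'$, $\underline{t'}\mathrel\iota\underline{u'}$ and $u'\mathrel\iota\underline t$, where $Q\ne R$ if $\alpha,\beta$ have the same direction and $P\neq S$ otherwise. *Events* are the classes $[t]$ of the least equivalence relating $t$ to $t'$ in all these squares.

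Events $e,f$ are *core independent*, written $e\mathrel{\mathsf{ci}}f$, if some coinitial $t\in e$ and $u\in f$ are independent. They are *concurrent* if, in addition, all coinitial $t\in e$ and $u\in f$ are independent.

A *root* is a process with no backward transition, and a path is *rooted* if it starts at a root. A forward event $e$ *occurs* in a path if the path has more transitions in $e$ than inverses of such transitions. For forward events:

- $e\le f$ (*causality*) if $e$ occurs in every rooted path in which $f$ occurs;
- $e\mathrel\#f$ (*conflict*) if there is no rooted path in which both occur.

**Definition 2.3 (Further properties).**

- **CIRE:** coinitial $t,u$ with $[t]\mathrel{\mathsf{ci}}[u]$ are independent.
- **FCIRE:** as **CIRE**, for $t,u$ both forward.
- **BFCIRE:** as **CIRE**, for $t$ backward and $u$ forward.
- **ED:** coinitial forward transitions in the same event are cofinal.
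- **BLD:** distinct cofinal forward transitions have different labels.
- **BSP:** for distinct forward transitions $Q\xrightarrow{a}P$ and $R\xrightarrow{b}P$, there are transitions $S\xrightarrow{b}Q$ and $S\xrightarrow{a}R$.

The axiom **BFCIRE** is used in [7] to obtain causal liveness.

**Proposition 2.4.**

1. *Pre-reversible LTSIs satisfy* **BLD** [7, Proposition 4.6].
2. *Two independence relations that make the same combined LTS pre-reversible agree on coinitial transitions* [1, Proposition 2.22].

### 2.2 Existence of a Pre-Reversible Independence

**Definition 2.5 (Notions on the graph).** The *graph* of a combined LTS has the processes as vertices and one unlabelled directed *edge* for each forward transition. We write $P\sqsubseteq Q$ if there is a possibly empty forward path from $P$ to $Q$. A process is *prime* if it has exactly one incoming edge. Processes, or events, are *connected* if they lie in the same component of the undirected graph.

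A *diamond* consists of *lower sides* $S\to Q$, $S\to R$ and *upper sides* $Q\to P$, $R\to P$, with $Q\ne R$. Its *top* is $P$. The sides $S\to Q$ and $R\to P$ are *opposite*, as are the other two. *Parallelism* is the equivalence on edges generated by being opposite.

A *corner* is the pair of transitions that leave a vertex of a diamond along its two sides at that vertex, forwards or backwards as required.

**Lemma 2.6 (Counting).** *Assume* **WF**, **BLD** *and* **BSP**.

1. *Every $P$ is the target of a rooted forward path. All such paths have the same source and the same multiset $m(P)$ of labels.*
2. *There is at most one edge from one process to another. In a diamond, opposite sides have equal labels and adjacent sides have different labels. Any two distinct cofinal edges are the upper sides of exactly one diamond.*
3. *No forward path contains two parallel edges. All rooted forward paths to $P$ meet the same set $\mathsf{ev}(P)$ of parallelism classes.*

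*Proof.* (1) Existence follows from **WF**. For the rest we use well-founded induction on $P$, the case of a root being trivial. Let two rooted forward paths end in $Q\xrightarrow aP$ and $R\xrightarrow bP$. If these edges are equal, apply the hypothesis to $Q$.

Otherwise **BSP** gives $S\xrightarrow bQ$ and $S\xrightarrow aR$. Extend a rooted forward path $s$ to $S$ by each of these edges. By the hypothesis for $Q$ and $R$, both original paths start at the source of $s$, and carry the labels of $s$ together with $a$ and $b$.

(2) An edge $Q\xrightarrow aP$ satisfies $m(P)=m(Q)+a$, so its ends determine its label. Consider a diamond $S\xrightarrow cQ\xrightarrow aP$, $S\xrightarrow dR\xrightarrow bP$. We have $a\neq b$ by **BLD**, and $c+a=d+b$ as multisets. Hence $c=b$ and $d=a$.

Distinct cofinal edges have distinct sources, so **BSP** completes them to a diamond. The labels of its lower sides are prescribed, so it is unique by **BLD**.

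(3) To an edge $Q\xrightarrow aP$ assign the label $a$ and the multiplicity of $a$ in $m(P)$. By (2), opposite sides receive the same pair. Different edges of a forward path receive different pairs, so they are not parallel. The second claim follows by the induction of (1), with classes in place of labels. ∎

We call $h(P)=|\mathsf{ev}(P)|$ the *height* of $P$. Each edge adds its own class to $\mathsf{ev}$ and raises the height by one. In particular, $\sqsubseteq$ is a partial order, and connected processes have the same root.

**Theorem 2.7 (Existence).** *The following are equivalent for a combined LTS.*

1. *It admits pre-reversibility.*
2. *It satisfies* **WF**, **BLD** *and* **BSP**.
3. *It satisfies* **WF** *and* **BLD**, *any two distinct cofinal edges are the upper sides of a diamond, and parallel edges have equal labels.*

*In that case, an independence relation makes the LTS pre-reversible iff its coinitial pairs are exactly the corners.*

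*Proof.* (1)⇒(2) Proposition 2.4(1) gives **BLD**, and **BTI** with **SP** gives **BSP**.

(2)⇔(3) One direction is Lemma 2.6(2), and the other is immediate.

(2)⇒(1) Let $\iota_0$ relate the two transitions of each corner. By Lemma 2.6(2), it is irreflexive and satisfies **SP** and **BTI**.

For **PCI**, take a square with $t\mathrel{\iota_0}u$. The forward labels $a,b$ underlying $\alpha,\beta$ are different. The multisets $m(Q)$, $m(R)$ and $m(S)$ differ from $m(P)$ by $\pm a$, $\pm b$ and $\pm a\pm b$ respectively, so the four processes are distinct. The underlying edges therefore form a 4-cycle whose opposite edges point the same way, that is, a diamond. Its corner at $Q$ is $u',\underline t$.

For the last claim, necessity follows by comparing with $\iota_0$ through Proposition 2.4(2). Sufficiency holds because the four axioms mention independence only for coinitial pairs. ∎

Consequently, a directed graph underlies some pre-reversible LTSI iff it has no infinite backward path, and any two distinct cofinal edges are non-parallel upper sides of a diamond. For sufficiency, label each edge by its parallelism class.

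### 2.3 Uniqueness Without Labels

From now on, all LTSIs are pre-reversible.

The argument for **PCI** shows that every square used in Definition 2.2 is a diamond. Conversely, every diamond, read from any vertex, is such a square. This has three consequences:

- Forward events are the parallelism classes, and backward events are their inverses.
- Two events are core independent iff their underlying forward events contain adjacent sides of some diamond.
- A forward event occurs in a rooted path to $X$ iff it belongs to $\mathsf{ev}(X)$. Indeed, by induction on the path, its signed count is $1$ in that case and $0$ otherwise.

Core independence is irreflexive, so **BTI** gives the case of **CIRE** with two backward transitions. Thus **CIRE** is the conjunction of **FCIRE** and **BFCIRE**.

**Lemma 2.8 (Meets).**

1. *If $t:Q\to P$ is an edge in $e$ and $X\sqsubseteq P$, then some $X'\sqsubseteq X,Q$ has $\mathsf{ev}(X')=\mathsf{ev}(X)\setminus\{e\}$. In particular, $X\sqsubseteq Q$ if $e\notin\mathsf{ev}(X)$.*
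2. *If $X,Y\sqsubseteq Z$, then some $W\sqsubseteq X,Y$ has $\mathsf{ev}(W)=\mathsf{ev}(X)\cap\mathsf{ev}(Y)$.*
3. *If $X,Y\sqsubseteq Z$, then $X\sqsubseteq Y$ iff $\mathsf{ev}(X)\subseteq\mathsf{ev}(Y)$.*

*Proof.* (1) Use induction on the length of a forward path from $X$ to $P$. If it is empty, take $X'=Q$. Otherwise let $u:R\to P$ be its last edge. If $u=t$, take $X'=X$. If $u\ne t$, the diamond with upper sides $t,u$ has lower sides $S\to Q$ and $S\to R$, the latter in $e$. Apply the hypothesis to $S\to R$.

If $e\notin\mathsf{ev}(X)$, then $X'$ and $X$ have equal heights, so $X'=X$.

(2) Use induction on the length of a forward path from $Y$ to $Z$. If it is empty, take $W=X$. Otherwise its last edge $Z'\to Z$ lies in some $e\notin\mathsf{ev}(Y)$. Obtain $X'\sqsubseteq Z'$ from (1), and apply the hypothesis to $X',Y,Z'$.

(3) The forward implication is clear. If $\mathsf{ev}(X)\subseteq\mathsf{ev}(Y)$, the process $W$ of (2) has the same height as $X$. Hence $X=W\sqsubseteq Y$. ∎

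**Theorem 2.9 (Label-free uniqueness).** *In a pre-reversible LTSI, each forward event $e$ contains exactly one edge with a prime target. Write $p(e)$ for that target. Then $p$ is a bijection from forward events to primes, and:*

1. *$e\in\mathsf{ev}(X)$ iff $p(e)\sqsubseteq X$;*
2. *$e\le f$ iff $p(e)\sqsubseteq p(f)$;*
3. *$e\mathrel\#f$ iff $p(e),p(f)$ have no common upper bound;*
4. *$e\mathrel{\mathsf{ci}}f$ iff $p(e),p(f)$ are incomparable and have a common upper bound.*

*Any isomorphism between the unlabelled graphs of two pre-reversible LTSIs preserves and reflects coinitial independence, events, core independence, concurrency, causality and conflict.*

*Proof.* We start with a claim.

> (∗) Let $\pi$ be a prime whose incoming edge is in $e$. If $e\in\mathsf{ev}(X)$ and $\pi,X$ have a common upper bound, then $\pi\sqsubseteq X$.

Lemma 2.8(2) gives $W\sqsubseteq\pi,X$ with $e\in\mathsf{ev}(W)$. Every process strictly below $\pi$ is below the predecessor of $\pi$, whose event set omits $e$. So $W=\pi$, which proves (∗).

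Take an edge $t\in e$. If its target is not prime, then $t$ is an upper side of a diamond, and we replace it by the opposite side. This lowers the target. By **WF** we reach a prime $\pi(t)$, below the target of $t$, whose incoming edge is in $e$. By (∗), it is the only such prime below that target.

Opposite sides of a diamond have comparable targets, so they have the same $\pi$. Thus $\pi$ is constant on $e$, and we call its value $p(e)$. If $t\in e$ has a prime target, that target is $\pi(t)=p(e)$. This gives the first assertion and the bijection.

(1) If $e\in\mathsf{ev}(X)$, some edge of $e$ has its target below $X$, and $p(e)$ is below that target. The converse holds since $e\in\mathsf{ev}(p(e))$.

(2) By (1), $e\le f$ says that every process above $p(f)$ is above $p(e)$.

(3) This is immediate from (1).

(4) (⇒) Take a diamond with sides in $e$ and $f$. Its top is a common upper bound. Each middle vertex is above exactly one of $p(e),p(f)$, and each prime arises in this way, so they are incomparable.

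(⇐) Take a common upper bound $Z$ of least height. Every edge into $Z$ is in $e$ or $f$, since otherwise its source would also be an upper bound. The process $Z$ is not a root. It is not prime either, as it would then equal $p(e)$ or $p(f)$, making these comparable. So $Z$ is the top of a diamond. Its upper sides are not parallel, so one is in $e$ and the other in $f$.

Finally, corners, parallelism, primes and $\sqsubseteq$ are defined from the graph alone. Core independence and concurrency depend only on events and corners. ∎

Parts (2)–(4) also recover *polychotomy* [7]: two forward events are equal, strictly causally ordered, in conflict or core independent, and these cases are exclusive.

Under **ED**, part of the structure survives the loss of edge directions.

**Proposition 2.10.** *If* **ED** *holds, then the diamonds are exactly the 4-cycles of the undirected graph. That graph therefore determines the events, as sets of undirected edges, and core independence.*

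*Proof.* By considering heights, a 4-cycle that is not a diamond consists of edges from each of two processes $X,Y$ to each of two processes $V,W$. The edges into $V$ give a common predecessor $U$ of $X$ and $Y$. Then $Y\to V$ and $Y\to W$ are both opposite to $U\to X$, contradicting **ED**. ∎

**Example 2.11 (Directions are needed in general).** Take the five processes and six edges of the last proof. The parallelism classes are $\{UX,YV,YW\}$ and $\{UY,XV,XW\}$, so this graph underlies a pre-reversible LTSI by Theorem 2.7. Exchanging the roles of $U$ and $V$ preserves the undirected graph, but changes the events to $\{VX,YU,YW\}$ and $\{VY,XU,XW\}$.

## 3 Capturing Conflict Without Event Determinism

Section 3.1 characterises conflict under **FCIRE** alone. Section 3.2 determines exactly when the characterisation of [1] is valid. All events in this section are forward.

### 3.1 Agreement and Initial Conflict

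Write ${\downarrow}e=\{e'\mid e'\le e\}$. By Theorem 2.9, this set equals $\mathsf{ev}(p(e))$, and every set $\mathsf{ev}(X)$ is downward closed.

**Definition 3.1.** Events $e,f$

- *agree* if some $W\sqsubseteq p(e),p(f)$ has $\mathsf{ev}(W)={\downarrow}e\cap{\downarrow}f$;
- are in *initial conflict*, $e\mathrel{\#_i}f$, if there are distinct coinitial $t\in e$ and $u\in f$ that are not independent;
- are in *global conflict*, $e\mathrel{\#_g}f$, if $e'\mathrel{\#_i}f'$ for some $e'\le e$ and $f'\le f$.

The last two notions come from [1], where **CIRE** and **ED** are assumed. Without **ED**, an event can be in initial conflict with itself.

**Lemma 3.2.**

1. *If $e'\le e$, $f'\le f$ and $e'\mathrel\#f'$, then $e\mathrel\#f$.*
2. *Events that do not agree are in conflict.*
3. *Distinct events with coinitial edges are core independent or in conflict.*

*Proof.* Part (1) follows from Theorem 2.9, and (2) from Theorem 2.9(3) and Lemma 2.8(2). In (3), the target of each edge has that edge's event in its event set, but not the other event. So the events are causally unrelated, and polychotomy applies. ∎

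We use a grid of diamonds, as does the proof of [1, Theorem 3.29]. Here its cells need not be unique.

**Definition 3.3 (Grid runs).** Let $e,f$ agree through $W$. Choose forward paths
$$W=Z_{0,0}\to\dots\to Z_{k,0}=p(e),\qquad W=Z_{0,0}\to\dots\to Z_{0,l}=p(f),$$
with events $e_1,\dots,e_k$ and $f_1,\dots,f_l$ respectively.

A *run* visits the pairs $(i,j)$ with $1\le i\le k$ and $1\le j\le l$ in lexicographic order. At each pair it chooses $Z_{i,j}$ as the top of a diamond with lower sides $Z_{i-1,j-1}\to Z_{i,j-1}$ and $Z_{i-1,j-1}\to Z_{i-1,j}$. The run is *blocked* if it meets a pair with no such diamond, and *complete* otherwise.

By induction, these lower sides belong to $e_i\in{\downarrow}e\setminus{\downarrow}f$ and $f_j\in{\downarrow}f\setminus{\downarrow}e$. A blocked run therefore yields distinct events $e_i\le e$ and $f_j\le f$ with $e_i\mathrel{\#_i}f_j$. A complete run yields a common upper bound $Z_{k,l}$ of $p(e),p(f)$, so that $e,f$ are not in conflict.

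**Theorem 3.4 (Conflict).** *A pre-reversible LTSI satisfies* **FCIRE** *iff the following holds for all forward events $e,f$:*

> *$e\mathrel\#f$ iff $e,f$ do not agree, or there are distinct $e'\le e$ and $f'\le f$ with $e'\mathrel{\#_i}f'$.*

*Proof.* (⇒) Suppose that $e\mathrel\#f$ and that $e,f$ agree. Any run is then blocked, which provides $e'$ and $f'$.

Conversely, events that do not agree are in conflict by Lemma 3.2(2). If $e'\ne f'$ and $e'\mathrel{\#_i}f'$, then **FCIRE** excludes $e'\mathrel{\mathsf{ci}}f'$. So $e'\mathrel\#f'$ by Lemma 3.2(3), and $e\mathrel\#f$ by Lemma 3.2(1).

(⇐) If **FCIRE** fails, there are events with $e\mathrel{\mathsf{ci}}f$ and $e\mathrel{\#_i}f$. They are distinct and not in conflict, so the equivalence fails for them. ∎

**Example 3.5.** The hypothesis **FCIRE** implies neither **CIRE** nor **ED**. Take the cube of subsets of $\{a,b,c\}$, with each edge labelled by the element it adds. Add a process $T$ with $\{a,c\}\xrightarrow bT$ and $\{b,c\}\xrightarrow aT$. Theorem 2.7 applies, and there is one event per label. Coinitial edges in distinct events span a face of the cube, so **FCIRE** holds. However, **ED** fails at $\{a,c\}$, and **BFCIRE** fails along $\{a\}\to\{a,c\}\to T$.

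The agreement clause cannot be omitted. In Example 2.11, rooted at $U$, add edges from $V$ and $W$ to two new processes, as in [1, Example 3.22]. Then **FCIRE** holds and the two new events are in conflict. Yet no two distinct events are in initial conflict.

### 3.2 The Exact Scope of Global Conflict

**Lemma 3.6.** *Assume* **BFCIRE**. *For each downward closed $D\subseteq\mathsf{ev}(Z)$, there is exactly one $X\sqsubseteq Z$ with $\mathsf{ev}(X)=D$.*

*Proof.* Uniqueness follows from Lemma 2.8(3). For existence we use induction on $h(Z)$, and may suppose $D\ne\mathsf{ev}(Z)$. Choose $e$ maximal in $\mathsf{ev}(Z)\setminus D$. It is also maximal in $\mathsf{ev}(Z)$, since $D$ is downward closed.

In a rooted forward path to $Z$, suppose that the edge $t\in e$ is followed by an edge $u\in f$. The order of the edges excludes $f\le e$, maximality excludes $e<f$, and $Z$ excludes conflict. Hence $e\mathrel{\mathsf{ci}}f$, and **BFCIRE** makes $\underline t,u$ a corner. Replacing $tu$ by the other two sides of the diamond moves $e$ one place later.

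Repeating this, we obtain an edge $Z'\to Z$ in $e$. Apply the hypothesis to $Z'$. ∎

**Lemma 3.7.** **FCIRE** *and* **ED** *together imply* **BFCIRE**.

*Proof.* Let $t:P\to Q$ be in $e$ and $u:Q\to R$ be in $f$, with $e\mathrel{\mathsf{ci}}f$. Since $e\not\le f$, we have ${\downarrow}f\cap\mathsf{ev}(P)={\downarrow}f\setminus\{f\}$. Lemma 2.8(2), applied below $R$, thus gives $W\sqsubseteq P$ with an edge $W\to p(f)$ in $f$.

Follow a forward path from $W$ to $P$, and then $t$. The event of each step lies in $\mathsf{ev}(Q)$, so it differs from $f$ and is not in conflict with $f$. Suppose the source of a step has an outgoing edge in $f$. By Lemma 3.2(3) and **FCIRE**, that edge and the step are the lower sides of a diamond. So the target of the step also has an outgoing edge in $f$.

The last diamond obtained has lower side $t$ and an upper side $Q\to R'$ in $f$. By **ED** we have $R'=R$, so $\underline t,u$ is a corner. ∎

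**Corollary 3.8.** *The following are equivalent for a pre-reversible LTSI.*

1. *Conflict and global conflict coincide on connected forward events.*
2. **FCIRE** *and* **ED** *hold.*
3. **CIRE** *and* **ED** *hold.*

*Proof.* (1)⇒(2) Under (1), initial conflict implies conflict. Distinct coinitial edges in one event $e$ never form a corner, so they would give $e\mathrel\#e$. A failure of **FCIRE** would give events that are both core independent and in conflict. Both contradict polychotomy.

(2)⇒(3) This is Lemma 3.7.

(3)⇒(1) This is [1, Theorem 3.29], which we can derive as follows. By **ED**, initial conflict is irreflexive. By Theorem 3.4, it then suffices to show that connected events $e,f$ agree.

List ${\downarrow}e\cap{\downarrow}f$ in an order extending $\le$. Lemmas 3.6 and 2.8(3) realise this list as a rooted forward path below $p(e)$, and as another below $p(f)$. The paths start at the same root, so they coincide by **ED**. ∎

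## 4 Deciding the True-Concurrency Relations

This section proves the results of Figure 1. Section 4.1 gives the algorithms, Section 4.2 the lower bounds, and Section 4.3 the application to process calculi. Since the systems of interest are infinite, we measure cost in the size of the given processes.

**Definition 4.1 (Polynomial presentation).** A pre-reversible LTSI is *polynomially presented* if its processes are strings and the following hold.

1. In polynomial time, one can recognise processes and list the predecessors of a process.
2. In polynomial time, given two coinitial edges, one can find the top of a diamond with these lower sides or report that none exists.
3. For some polynomial $q$, we have $h(P)\le q(|P|)$ for all $P$. Moreover, $|X|\le q(|P|+|Q|)$ whenever $P,Q,X$ are connected and $\mathsf{ev}(X)\subseteq\mathsf{ev}(P)\cup\mathsf{ev}(Q)$.

Condition (3) says that a process records its history and that combining histories does not blow up their size. An event is given as input by the source and target of any of its edges. Our algorithms never use labels.

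**Theorem 4.2 (Complexity).** *For each row of Figure 1, the upper bounds hold in every polynomially presented pre-reversible LTSI satisfying the stated axioms. Each hardness or undecidability claim holds in one fixed such LTSI, with at most three labels and with in-degree and out-degree at most three.*

The theorem follows from Lemma 4.3 and Propositions 4.4–4.6.

### 4.1 Upper Bounds

**Lemma 4.3.** *In a polynomially presented LTSI, $p(e)$ and $\mathsf{ev}(X)$ are computable in polynomial time. Equality, causality and agreement of events are decidable in polynomial time. For agreeing events, the two paths of Definition 3.3 can be found in polynomial time.*

*Proof.* Every process visited lies below an input process, so it has polynomial size by Definition 4.1(3).

To compute $p(e)$, start from an edge $Q\to P$ in $e$. If $P$ has another predecessor $R$, find a common predecessor $S$ of $Q$ and $R$, and continue with $S\to R$. After at most $h(P)$ steps the target is $p(e)$. Representing events by their primes decides equality.

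We compute $\mathsf{ev}(X)$ along any maximal backward path from $X$. Then $e\le f$ iff $e\in\mathsf{ev}(p(f))$.

For agreement, put $C={\downarrow}e\cap{\downarrow}f$. Starting from $p(e)$, undo edges whose events are outside $C$ until none is available. Do the same from $p(f)$. If both descents end at the same process, its event set is $C$. So $e,f$ agree, and the descents provide the paths.

Conversely, let $W$ witness agreement. Both descents stay above $W$ by Lemma 2.8(1). Neither stops strictly above $W$, because the last edge of a forward path from $W$ can still be undone. So both end at $W$. ∎

**Proposition 4.4.** *In a polynomially presented LTSI, conflict is:*

1. *in $\Pi^0_1$;*
2. *in coNP, if* **BFCIRE** *holds;*
3. *in P, if* **FCIRE** *holds;*
4. *in P, if* **BFCIRE** *and* **ED** *hold.*

*In each case core independence is in the complementary class. Under* **FCIRE**, *concurrency is in P.*

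*Proof.* (1) The events $e,f$ are not in conflict iff some process $X$ has $e,f\in\mathsf{ev}(X)$. A given $X$ can be checked in polynomial time by Lemma 4.3.

(2) By Lemma 3.6, such an $X$ can be chosen with $\mathsf{ev}(X)={\downarrow}e\cup{\downarrow}f$. It then has polynomial size.

For (3) and (4), first test agreement, and report conflict if it fails. Otherwise perform one run, and report conflict iff it is blocked. There are polynomially many cells, and each $Z_{i,j}$ has polynomial size since its events lie in ${\downarrow}e\cup{\downarrow}f$. It remains to show that a blocked run implies conflict.

(3) This follows from Theorem 3.4.

(4) Suppose $p(e),p(f)\sqsubseteq Z$. Lemma 3.6 gives processes $Y_{i,j}\sqsubseteq Z$ with
$$\mathsf{ev}(Y_{i,j})=\mathsf{ev}(Z_{i,0})\cup\mathsf{ev}(Z_{0,j}).$$
By Lemma 2.8(3) and a comparison of heights, these processes form a complete run on the same two paths.

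By induction, every run equals this one. At $(i,j)$ the two lower sides are those of the diamond with top $Y_{i,j}$, so the run is not blocked. The chosen top and $Y_{i,j}$ are both reached from $Y_{i-1,j}$ by edges in $e_i$, so they are equal by **ED**.

The claim on core independence follows from polychotomy and Lemma 4.3. Under **FCIRE**, concurrency and core independence coincide on forward events. ∎

### 4.2 Lower Bounds

We use two consequences of Lemma 2.6(2). First, **ED** holds if no process has two outgoing edges with the same label. Second, **BFCIRE** holds if any two consecutive edges with different labels are sides of one diamond.

**Proposition 4.5.** *There are polynomially presented LTSIs $H$ and $N$, with three labels and in- and out-degree at most three, such that:*

1. *$H$ satisfies* **ED**, *its conflict is $\Pi^0_1$-hard, and its core independence is $\Sigma^0_1$-hard;*
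2. *$N$ satisfies* **BFCIRE** *and* **ED**, *and its concurrency is undecidable.*

*Proof.* Consider triples $(M,i,S)$, where $M$ is a Turing machine run on empty input, $i\in\mathbb N$ is written in unary, and $S\subseteq\{a,b\}$. All triples with $S\ne\{a,b\}$ are processes of both systems. The triple $(M,i,\{a,b\})$ is a process of $H$ iff $M$ halts within $i$ steps, and a process of $N$ iff it does not.

The edges are
$$(M,i,S)\xrightarrow c(M,i+1,S),\qquad (M,i,S)\xrightarrow x(M,i,S\cup\{x\})\quad\text{for }x\in\{a,b\}\setminus S,$$
whenever both ends are processes.

Clearly **WF** and **BLD** hold. Undoing two different labels leaves a triple with $S\neq\{a,b\}$, which is a process, so **BSP** holds. By Theorem 2.7, both systems are pre-reversible with the corners as independence. Both satisfy **ED**. The processes of $N$ are closed under decreasing $i$ and shrinking $S$. So consecutive edges with different labels can be swapped in $N$, which gives **BFCIRE**.

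Processes can be recognised, and their neighbours listed, in polynomial time by simulating $M$. The height is $i+|S|$, the size is linear in $|M|+i$, and $M$ is constant on each component. Both presentations are therefore polynomial.

In the component of $M$, the only prime entered by an $a$-edge is $(M,0,\{a\})$. So the $a$-edges of this component form a single event $a_M$, and likewise the $b$-edges form $b_M$.

In $H$, Theorem 2.9 gives $a_M\mathrel{\mathsf{ci}}b_M$ if $M$ halts, and $a_M\mathrel\#b_M$ otherwise. In $N$, the two events are concurrent iff their edges form a corner at every $(M,i,\emptyset)$. This happens iff $M$ never halts. ∎

**Proposition 4.6.** *There is a polynomially presented LTSI satisfying* **BFCIRE**, *with two labels and in- and out-degree at most three, in which conflict is coNP-hard and core independence is NP-hard.*

*Proof.* Let $\varphi$ range over propositional formulas, and let $n\ge1$ be the number of variables in $\varphi$. The processes are the tuples $(\varphi,i,j,w)$ with $0\le i,j\le n$ and $w\in\{0,1\}^{\min(i,j)}$, subject to one restriction: if $i=j=n$, then $w$ must satisfy $\varphi$.

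A process with $i>0$ has an incoming $a$-edge from $(\varphi,i-1,j,w')$, where $w'$ is the prefix of $w$ of length $\min(i-1,j)$. A process with $j>0$ has an incoming $b$-edge defined symmetrically. The sources of these edges are always processes.

Clearly **WF** and **BLD** hold. Undoing $a$ and $b$ in either order truncates $w$ to the same prefix. This gives **BSP**, and hence pre-reversibility. It also shows that consecutive edges with different labels lie in a diamond, so **BFCIRE** holds.

A forward step chooses a new bit only when it increments the strictly smaller of $i,j$. The out-degree is therefore at most three. Sizes and heights are polynomial in $|\varphi|$, and processes and their neighbours can be computed in polynomial time. So the presentation is polynomial.

The primes $(\varphi,n,0,\varepsilon)$ and $(\varphi,0,n,\varepsilon)$ are incomparable. Their common upper bounds are exactly the processes $(\varphi,n,n,w)$. By Theorem 2.9, their events are core independent if $\varphi$ is satisfiable, and in conflict otherwise. ∎

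### 4.3 Applying the Results to CCSK and CCSKᴾ

We consider CCSK [10] and its proof-labelled version CCSKᴾ as defined in [1, Section 4]. Their processes are the finite, recursion-free terms reachable from key-free terms. Both LTSIs are pre-reversible and satisfy **CIRE** [1, Theorems 6.6 and 6.9].

The key-based criteria of [1, Section 7] compare two events in the past of one process. The next result covers arbitrary pairs, including conflicting ones.

**Corollary 4.7.** *Given two forward transitions of CCSK or CCSKᴾ, one can decide in polynomial time whether their events are equal, causally ordered, in conflict or concurrent.*

*Proof.* By Theorem 4.2, it suffices to check Definition 4.1. A transition adds or removes one key, at one prefix or at two synchronising prefixes, and changes nothing else. For a given key there are thus quadratically many candidates. Each is checked against the syntax-directed rules in polynomial time.

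Backward transitions use keys present in the term, and the upper sides of a diamond use the keys of its lower sides. So predecessors and diamonds can be found in polynomial time. A term is reachable iff an arbitrary maximal backward path from it ends in a key-free term, since each component has a single root.

The height of a process is its number of distinct keys. In condition (3), the process $X$ has the same key-free term as $P$. Each of its prefixes carries at most one key, taken from $P$ or $Q$, so its size is polynomial. ∎

## 5 Conclusion

### Scope of the Results

In a pre-reversible system, the unlabelled directed graph determines the events and their true-concurrency relations. Relabelling a system, as in the passage from CCSKᴾ to CCSK, cannot alter them provided that condition (3) of Theorem 2.7 is preserved.

The cost of these relations depends on the further axioms. Causality needs only the pasts of the two transitions. Under **FCIRE**, the existential characterisation of conflict gives a polynomial algorithm. Under pre-reversibility alone, even with **ED**, no characterisation can yield a decision procedure for conflict in all polynomially presented systems.

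### Limitations and Extensions

Our proofs have not been machine-checked. The lower bounds use systems built for the purpose, and it remains to be seen whether an established calculus with resolvable conflict exhibits them. Where Figure 1 lists concurrency as undecidable, we have not classified it further.

## References

[1] C. Aubert, G. Cecilia, I. Phillips and I. Ulidowski. Concurrency, Causality and Conflict via Independence in Reversible Calculi. arXiv:2609.19495, 2026.

[2] C. Aubert, I. Phillips and I. Ulidowski. Independence and Causality in the Reversible Concurrent Setting. *RC 2025*, LNCS 15716, 9–26. Technical report: arXiv:2410.14699.

[3] J.-P. Barthélemy and J. Constantin. Median graphs, parallelism and posets. *Discrete Mathematics* 111 (1993), 49–63.

[4] S. Felsner and K. Knauer. ULD-Lattices and Δ-Bonds. *Combinatorics, Probability and Computing* 18 (2009), 707–724. arXiv:0807.1217.

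[5] R. van Glabbeek and G. Plotkin. Configuration structures, event structures and Petri nets. *Theoretical Computer Science* 410 (2009), 4111–4159.

[6] R. van Glabbeek and F. Vaandrager. The difference between splitting in $n$ and $n+1$. *Information and Computation* 136 (1997), 109–142.

[7] I. Lanese, I. Phillips and I. Ulidowski. An Axiomatic Theory for Reversible Computation. *ACM Transactions on Computational Logic* 25(2) (2024), 1–40. arXiv:2307.13360.

[8] M. Nielsen, G. Plotkin and G. Winskel. Petri nets, event structures and domains, part I. *Theoretical Computer Science* 13 (1981), 85–108.

[9] I. Phillips and I. Ulidowski. Reversibility and Models for Concurrency. *SOS 2007*, ENTCS 192(1), 93–108.

[10] I. Phillips and I. Ulidowski. Reversing algebraic process calculi. *Journal of Logic and Algebraic Programming* 73 (2007), 70–96.
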